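\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\title{Tower Heights of Colour-Avoiding Ramsey Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $r_k(t;q,q)$ be the least $n$ such that every $q$-colouring of the $k$-subsets of an $n$-set has $t$ vertices on which some colour is absent. We prove that $r_k(t;q,q)$ is at least a tower of height $k-\sqrt{2\log_2 q}-3$. The best previous height, due to Dubroff, Gir\~ao, Hurley, and Yap, was about $k-\frac12\log_2 q$. We show that the square root is optimal for iterated stepping-up, up to a factor of order $\sqrt{\log\log q}$. We also determine asymptotically the tower height of the multicolour Ramsey numbers of balanced hedgehogs, and we confirm a conjecture of the same authors on the two-colour Ramsey numbers of hedgehogs.
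\end{abstract}

\maketitle

\section{Introduction}

For a $k$-uniform hypergraph $G$, write $r_k(G;q)$ for the least $n$ such that every $q$-colouring of the $k$-subsets of an $n$-set contains a monochromatic copy of $G$. When $G$ is complete on $t$ vertices we write $r_k(t;q)$. Put $T_1(x)=x$ and $T_{i+1}(x)=2^{T_i(x)}$, and take all logarithms to base $2$. Erd\H{o}s and Rado~\cite{ER} proved that for all $k,q\ge2$ there is a constant $C$ with
\begin{equation}\label{eq:ER}
r_k(t;q)\le T_k(Ct).
\end{equation}
The stepping-up construction of Erd\H{o}s and Hajnal (see~\cite{EHR,GRS}) gives a lower bound of the same height $k$ when $q\ge4$, and one of height $k-1$ when $q=2$.

These colourings only guarantee two colours on each set of $t$ vertices, and much less is known if we ask for more. Let $r_k(t;q,p)$ be the least $n$ such that every $q$-colouring of the $k$-subsets of an $n$-set has $t$ vertices spanning fewer than $p$ colours. Lower bounds are hardest to prove when $p=q$, since every colour must then appear on every $t$-set. This case was studied for graphs by Erd\H{o}s and Szemer\'edi~\cite{ESz}. It is also the extreme case $R_k(t;q,q-1)$ of the set-colouring Ramsey numbers, and in that setting Conlon, Fox, He, Mubayi, Suk, and Verstra\"ete posed the following problem.

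\begin{problem}[{\cite[Problem 6.3]{CFHMSV}}]\label{prob:height}
For $k\ge3$ and $q\ge2$, what is the tower height of $r_k(t;q,q)$?
\end{problem}

A random colouring gives height $2$, and \eqref{eq:ER} shows that the height is at most $k$. Dubroff, Gir\~ao, Hurley, and Yap~\cite{DGHY} proved that a colouring with every colour on every $t$-set can be stepped up from uniformity $j$ to uniformity $j+1$, provided that $q+2$ is at most the $j$-th Catalan number. This gives a height of about $k-\frac12\log q$. They showed that the Catalan numbers are a barrier for their argument, and they singled out the problem of improving this height. Related questions have been studied for triples by Mubayi and Suk~\cite{MS2} and for monotone paths by Choi, Lee, and Tran~\cite{CLT}.

Our main result replaces the loss of $\log q$ by its square root.

\begin{theorem}\label{thm:main}
Let $q\ge2$, let $c=\lceil\sqrt{2\log q}\,\rceil+2$, and let $k>c$. For all sufficiently large $t$,
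\[
r_k(t;q,q)>T_{k-c}(t).
\]
\end{theorem}

Thus giving up $c$ levels of the tower buys $2^{(1/2-o(1))c^2}$ colours, where it previously bought $4^{(1+o(1))c}$. In particular, $p$ colours can be forced on doubly exponentially many vertices once the uniformity exceeds $\sqrt{2\log p}+6$. The results of~\cite{DGHY} need uniformity of order $\log p/\log\log p$ for this, even if further colours are allowed. Theorem~\ref{thm:main} also applies to all set-colouring Ramsey numbers, because $R_k(t;r,s)\ge r_k(t;q,q)$ for $q=\lceil r/(r-s)\rceil$. To see this, split $[r]$ into $q$ parts of size at most $r-s$, and give each edge of colour $i$ an $s$-set that avoids the $i$-th part.

The stepping-up lemmas of~\cite{DGHY} require each step to be able to supply all the colours by itself. We drop this requirement. The step from uniformity $j-1$ to uniformity $j$ is allowed to fail on a given vertex set. A failure costs one logarithm in the size of the set, but it lets us prescribe $j-4$ bits of the colour of an edge inside the set. The main point of the proof is that the bits from different steps can be prescribed independently. Then $c$ failures provide about $c^2/2$ bits.

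Our second result shows that this is nearly the best that stepping up can do. Informally, a colouring is \emph{stepped up from uniformity $u$} if it is obtained from colourings of sets of size at most $u$ by iterating the Erd\H{o}s--Hajnal construction, with arbitrary rules for the patterns that arise at the different steps. The precise definition is in Section~\ref{sec:limit}. It covers the classical colourings, those of~\cite{DGHY} that raise the uniformity by one at each step, and ours, for which $u=2$.

\begin{theorem}\label{thm:limit}
Let $u,q\ge2$, $c\ge1$, and $k\ge u+c$, and let $t$ be sufficiently large. Suppose that a $q$-colouring of the $k$-sets on at least $T_{k-c+1}(t)$ vertices is stepped up from uniformity $u$. Then some $t$ vertices span at most $(u+c)^{c(u+c)}$ colours.
\end{theorem}

For fixed $u$ and large $k$, any lower bound on $r_k(t;q,q)$ proved with such a colouring must therefore lose $(1-o(1))\sqrt{2\log q/\log\log q}$ levels. Starting from a random colouring of larger uniformity $u$ does not change this order of magnitude, as it loses $u-2$ levels at the outset. Theorem~\ref{thm:limit} says nothing about arbitrary colourings, so we do not fully solve Problem~\ref{prob:height}.

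We turn to hedgehogs, which motivated the study of $r_k(t;q,p)$ in~\cite{CFR,DGHY}. For $s<k$, the $k$-uniform hypergraph $H_t^{(k)}(s)$ has a \emph{body} of $t$ vertices, and each $s$-subset of the body is extended to an edge by its own $k-s$ new vertices. The \emph{hedgehog} of Conlon, Fox, and R\"odl~\cite{CFR} is $H^{(k)}_t=H^{(k)}_t(k-1)$, and the \emph{balanced hedgehog} of uniformity $2k+1$ is $\hat H_t=H^{(2k+1)}_t(k+1)$. The main theorem of~\cite{DGHY} states that the Ramsey number of $\hat H_t$ is polynomial in $t$ for two colours, but has tower height $\Omega(\log\log k)$ for sufficiently many colours. Theorem~\ref{thm:main} shows that the true height is $k-O(\sqrt k)$.

\begin{corollary}\label{cor:balanced}
For all $k\ge8$ and $q\ge4^k$ there is a constant $C$ such that, for all sufficiently large $t$,
\[
T_{k-1-\lceil2\sqrt k\rceil}(t)<r_{2k+1}(\hat H_t;q)\le T_{k+1}(Ct).
\]
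\end{corollary}

For the original hedgehogs, Conlon, Fox, and R\"odl proved that $r_k(H_t^{(k)};2)\le T_{k-2}(Ct)$ when $k\ge4$. Dubroff, Gir\~ao, Hurley, and Yap conjectured that there is an absolute constant $\ell$ with $r_k(H_t^{(k)};2)\ge T_{k-\ell}(t)$ for all large $t$. The following theorem confirms this with $\ell=4$.

\begin{theorem}\label{thm:hedgehog}
For every $k\ge5$ there is $\eps>0$ such that $r_k(H^{(k)}_t;2)>T_{k-3}(t^\eps)$ for all sufficiently large $t$.
\end{theorem}

The proof combines an argument of Kostochka and R\"odl~\cite{KR} with a known type of construction for the Erd\H{o}s--Rogers problem. Only the connection between them is new.

\subsection{Outline}
Section~\ref{sec:trees} contains the two lemmas on binary trees that drive our constructions. In Section~\ref{sec:stepup} we prove Theorems~\ref{thm:main} and~\ref{thm:limit}, and in Section~\ref{sec:hedgehogs} we prove Corollary~\ref{cor:balanced} and Theorem~\ref{thm:hedgehog}. We close with some open problems.

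\section{Ramsey Theory of Binary Trees}\label{sec:trees}

Let $X$ be a finite linearly ordered set, and write $2^X$ for $\{0,1\}^X$. For distinct $v,w\in2^X$ put
\[
\delta(v,w)=\max\{x\in X: v(x)\ne w(x)\},
\]
and declare $v<w$ if $v$ vanishes at $\delta(v,w)$. This is a linear order on $2^X$. For $S\subseteq2^X$ let
\[
\partial S=\{\delta(v,w): v,w\in S,\ v\ne w\}.
\]

If $I\subseteq 2^X$ has at least two elements, its \emph{level} is $\delta(I)=\max\partial I$, and its \emph{halves} are the nonempty sets $I^\sigma=\{v\in I: v(\delta(I))=\sigma\}$ for $\sigma\in\{0,1\}$. The members of $I$ agree at every coordinate above $\delta(I)$. Hence
\begin{equation}\label{eq:halves}
v<w\ \text{ and }\ \delta(v,w)=\delta(I)\qquad\text{for all }v\in I^0,\ w\in I^1,
\end{equation}
while $\delta(v,w)<\delta(I)$ if $v$ and $w$ lie in the same half. The \emph{nodes} of $S$ are $S$ itself, its halves, their halves, and so on down to singletons. They form a binary tree. Each node is an \emph{interval} of $S$, meaning a set of consecutive elements of $S$. This view of stepping up is standard, and the combs defined next appear in~\cite{JKSY}, for example, under the name of caterpillars.

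\subsection{Combs and Spines}
A set $e\subseteq2^X$ of size $j\ge2$ is a \emph{comb} if it can be listed as $v_1,\dots,v_j$ so that, for some $x_1>\dots>x_{j-1}$ in $X$, we have $\delta(v_a,v_b)=x_a$ whenever $a<b$. In this case $\partial e=\{x_1,\dots,x_{j-1}\}$ has size $j-1$. For $a\le j-2$, the set $\{v_a\}$ is the only half of $\{v_a,\dots,v_j\}$ with one element, so the listing is unique apart from the order of its last two terms. We may therefore define the \emph{word} of $e$ to be
\[
\bigl(v_1(x_1),\dots,v_{j-2}(x_{j-2})\bigr)\in\{0,1\}^{j-2}.
\]

A \emph{spine} of length $\ell$ in $S$ consists of nodes $I_1,\dots,I_{\ell+1}$ of $S$ and letters $\sigma_1,\dots,\sigma_\ell\in\{0,1\}$ such that $I_{a+1}\subseteq I_a^{1-\sigma_a}$ for each $a\le \ell$. Its $a$-th \emph{tooth} is $I_a^{\sigma_a}$. We say that this tooth has \emph{side} $\sigma_a$ and is \emph{attached at} $\delta(I_a)$. The \emph{tip} of the spine is $K=I_{\ell+1}$, and its \emph{level set} is $\{\delta(I_1)>\dots>\delta(I_\ell)\}$. The teeth and the tip are pairwise disjoint intervals of $S$. The following fact is immediate from \eqref{eq:halves}.

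\begin{claim}\label{claim:comb}
Choose one element from each of the teeth with indices $a_1<\dots<a_{j-1}$, and one element from the tip. The resulting set $e$ is a comb with word $(\sigma_{a_1},\dots,\sigma_{a_{j-2}})$, and $\partial e=\{\delta(I_{a_1}),\dots,\delta(I_{a_{j-1}})\}$.
\end{claim}

We shall use two kinds of spine. In both, the tip $K$ must have at least two elements.
\begin{itemize}
\item A spine is \emph{straight}, with side $\sigma$, if all its teeth have side $\sigma$ and $I_1,\dots,I_\ell$ are \emph{all} the nodes $I$ with $K\subseteq I^{1-\sigma}$.
\item A spine is \emph{alternating} if consecutive teeth have different sides and every tooth has at least two elements.
\end{itemize}
The teeth of a straight spine with side $0$ appear in increasing order, and they partition the set of elements of $S$ that precede $K$. The symmetric statement holds for side $1$. Consequently, a union of consecutive teeth of a straight spine is an interval of $S$.

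\begin{lemma}\label{lem:dichotomy}
Let $x$ and $y$ be positive integers, and suppose that $S\subseteq2^X$ has no straight spine of length at least $x$.
\begin{enumerate}[(a)]
\item\label{itm:split} Every node $I$ with $|I|\ge2$ contains a node whose halves both have at least $|I|/(2x)$ elements.
\item\label{itm:alt} If $|S|\ge2(2x)^y$, then $S$ has an alternating spine of length $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
A node with at least two elements is the tip of one straight spine of each side, so it is properly contained in at most $2(x-1)$ nodes. Hence a singleton is properly contained in at most $2x-1$ nodes. Starting from $I$, repeatedly keep a largest half and discard the other, until a singleton remains. The discarded halves and this singleton partition $I$ into at most $2x$ sets. A largest discarded half is a largest set in this partition, so it has at least $|I|/(2x)$ elements. The half that was kept at the same moment is no smaller. This proves~\ref{itm:split}.

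For~\ref{itm:alt}, put $K_0=S$. Let $1\le a\le y$, and suppose that $K_{a-1}$ is a node of size at least $2(2x)^{y-a+1}$. By~\ref{itm:split}, there is a node $I_a\subseteq K_{a-1}$ whose halves both have size at least $2(2x)^{y-a}$. Let $\sigma_a$ be the parity of $a$, and put $K_a=I_a^{1-\sigma_a}$. The nodes $I_1,\dots,I_y,K_y$ form an alternating spine.
\end{proof}

\subsection{Thick Families}
In the usual stepping-up argument, every $(j-1)$-subset of a level set comes from a comb with a constant word. This fails for other words, because the side of each tooth is fixed. To follow such words through many steps, we need a weaker property that is still inherited.

Let $S$ be a linearly ordered set. A family $\cF$ of $j$-sets is \emph{thick on $S$} if, for any $j$ pairwise disjoint intervals of $S$ with at least two elements each, some member of $\cF$ meets all of them. The family of all $j$-subsets of $S$ is thick on $S$. If $|S|\ge2j$, then every family that is thick on $S$ is nonempty.

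For a family $\cF$ of $j$-subsets of $2^X$ and a word $w\in\{0,1\}^{j-2}$, define
\[
\partial_w\cF=\{\partial e: e\in\cF\text{ is a comb with word }w\}.
\]

\begin{lemma}\label{lem:thick}
Let $j\ge3$, let $\cF$ be a family of $j$-sets that is thick on $S\subseteq2^X$, and let $Y$ be the level set of a spine of $S$.
\begin{enumerate}[(a)]
\item\label{itm:thick-straight} If the spine is straight with side $\sigma$, then $\partial_w\cF$ is thick on $Y$ for $w=(\sigma,\dots,\sigma)$.
\item\label{itm:thick-alt} If the spine is alternating, then $\partial_w\cF$ is thick on $Y$ for every $w\in\{0,1\}^{j-2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y_1>\dots>Y_{j-1}$ be disjoint intervals of $Y$ with at least two elements each.

In case~\ref{itm:thick-straight}, let $J_a$ be the union of the teeth attached at elements of $Y_a$. These teeth are consecutive and there are at least two of them, so $J_a$ is an interval of $S$ with at least two elements. In case~\ref{itm:thick-alt}, teeth of both sides are attached at elements of $Y_a$. Let $J_a$ be one such tooth, chosen to have side $w_a$ if $a\le j-2$.

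In both cases, $J_1,\dots,J_{j-1}$ and the tip are $j$ pairwise disjoint intervals of $S$ with at least two elements each. Some $e\in\cF$ therefore has exactly one element in each of them. By Claim~\ref{claim:comb}, the set $e$ is a comb with word $w$, and $\partial e$ meets every $Y_a$.
\end{proof}

The set $Y$ depends neither on $\cF$ nor on $w$. This is what will let us choose the words at different steps independently.

\section{Stepping Up Across Several Uniformities}\label{sec:stepup}

\subsection{The Construction}
Our colouring reads a string of bits from the trees of $e,\partial e,\partial\partial e,\dots$, and it falls back on a random colouring of pairs if the string is too short. The idea of obtaining the output either from the shape of a tree or from a colouring of lower uniformity is present in~\cite{DGHY}, and also in the extractors of Pudl\'ak and R\"odl~\cite{PR}. We begin with the colouring of pairs.

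\begin{proposition}\label{prop:random}
For every $q\ge2$ there is a constant $C$ with the following property. For each $m\ge2$ there is a $q$-colouring $\psi$ of the pairs of $[m]$ such that every family of pairs that is thick on a set $Y\subseteq[m]$ with $|Y|\ge C\log m$ contains pairs of all $q$ colours.
\end{proposition}

\begin{proof}
Colour the pairs independently and uniformly at random. Let $\ell=\lceil C'\log m\rceil$, where $C'$ is large in terms of $q$. Split a given $2\ell$-subset of $[m]$ into consecutive pairs $P_1<\dots<P_\ell$, and fix a colour $i$. For $a<b$, the four pairs between $P_a$ and $P_b$ all have colour $i$ with probability $q^{-4}$, and these $\binom\ell2$ events are independent. Since
\[
q\,m^{2\ell}\exp\left(-q^{-4}\binom{\ell}{2}\right)<1,
\]
there is a colouring $\psi$ in which at least one of these events occurs for every $2\ell$-set and every colour.

Now let $\cF$ be thick on a set $Y$ with $|Y|\ge2\ell$, and apply this property to the first $2\ell$ elements of $Y$. The sets $P_a$ are then intervals of $Y$, so $\cF$ contains a pair between any two of them. Hence $\cF$ contains a pair of each colour.
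\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $b=\binom{c-1}{2}$. Then $b\ge(c-2)^2/2\ge\log q$, so we can fix a surjection $\pi\colon\{0,1\}^b\to[q]$. Define the real number $z$ by $T_{c+1}(z)=t$, and note that $z\to\infty$ as $t\to\infty$. Let $m=\lceil2^z\rceil$, and let $\psi$ be the colouring given by Proposition~\ref{prop:random}. Define linearly ordered sets by
\[
X_2=[m],\qquad X_{j+1}=2^{X_j}\quad(2\le j<k).
\]
Then
\[
|X_k|=T_{k-1}(m)\ge T_k(z)=T_{k-c}(t).
\]
It suffices to colour the $k$-subsets of $X_k$ so that every $t$ vertices span all $q$ colours.

\medskip\noindent\emph{The colouring.}
Given a $k$-set $e\subseteq X_k$, put $e_k=e$ and $e_{j-1}=\partial e_j\subseteq X_{j-1}$. Start with an empty binary string, called the \emph{message}. For $j=k,k-1,\dots,3$ in turn, do the following.
\begin{itemize}
\item If $e_j$ is not a comb, give $e$ colour $1$ and stop.
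\item If $e_j$ is a comb whose word begins with $01$, append the other $j-4$ letters of the word to the message. For any other word, leave the message unchanged.
\item If the message now has at least $b$ letters, give $e$ the colour that $\pi$ assigns to its first $b$ letters, and stop.
\end{itemize}
As long as the procedure continues, we have $|e_j|=j$. If it never stops, give $e$ the colour $\psi(e_2)$.

\medskip\noindent\emph{A sequence of level sets.}
Fix $S\subseteq X_k$ with $|S|=t$. We construct sets $S_j\subseteq X_j$, starting from $S_k=S$. Given $S_j$, put
\[
y=\bigl\lfloor\sqrt{\log|S_j|}\bigr\rfloor-1\qquad\text{and}\qquad x=2^y.
\]
Then $2(2x)^y=2^{y^2+y+1}\le|S_j|$. By Lemma~\ref{lem:dichotomy}, the set $S_j$ has a straight spine of length at least $x$ or an alternating spine of length $y$. Choose one such spine, let $S_{j-1}$ be its level set, and call step $j$ \emph{straight} or \emph{alternating} accordingly. We halt as soon as we have made $c$ alternating steps or have constructed $S_2$. Let $S_h$ be the last set constructed.

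We claim that if $a$ alternating steps have been made by the time $S_j$ is constructed, then
\begin{equation}\label{eq:size}
|S_j|\ge T_{c+1-a}\bigl(z^{3^{j-k}}\bigr).
\end{equation}
This holds for $j=k$. Suppose that it holds for $S_j$ and that we make step $j$. Then $a\le c-1$, so $|S_j|\ge T_i(\zeta)$ with $i=c+1-a\ge2$ and $\zeta=z^{3^{j-k}}$. As $\zeta$ is large,
\[
y\ge\sqrt{T_{i-1}(\zeta)}-2\ge T_{i-1}(\zeta^{1/3})\qquad\text{and}\qquad x\ge T_i(\zeta^{1/3}).
\]
This gives \eqref{eq:size} for $S_{j-1}$ after either kind of step. It also shows that $y$ is positive at every step.

\medskip\noindent\emph{Prescribing the words.}
Call a sequence of words $w_j\in\{0,1\}^{j-2}$, for $h<j\le k$, \emph{admissible} if at each straight step $j$ every letter of $w_j$ equals the side of the chosen spine. There is no condition at the alternating steps. Given an admissible sequence, let $\cF_k$ be the family of all $k$-subsets of $S$, and put $\cF_{j-1}=\partial_{w_j}\cF_j$. Repeated use of Lemma~\ref{lem:thick} shows that $\cF_h$ is thick on $S_h$. By definition, each member of $\cF_h$ equals $e_h$ for some $k$-set $e\subseteq S$ such that
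\begin{equation}\label{eq:words}
e_j\text{ is a comb with word }w_j\text{ for all }h<j\le k.
\end{equation}

Suppose first that there were $c$ alternating steps. Their indices are distinct and at least $3$, so
\[
\sum_{j\text{ alternating}}\max\{j-4,0\}\ \ge\ \sum_{j=4}^{c+2}(j-4)=\binom{c-1}{2}=b.
\]
Fix any $\mu\in\{0,1\}^b$. We can then choose an admissible sequence in which the words at the alternating steps $j\ge4$ all begin with $01$, and in which their other letters, concatenated in decreasing order of $j$, form a string beginning with $\mu$. All remaining words are constant, so they add nothing to the message. By \eqref{eq:size} we have $|S_h|\ge2h$, so $\cF_h$ is nonempty. Hence some $k$-set $e\subseteq S$ satisfies \eqref{eq:words}, and its colour is $\pi(\mu)$. As $\pi$ is surjective, $S$ spans all $q$ colours.

Suppose now that there were fewer than $c$ alternating steps. Then $h=2$, and \eqref{eq:size} gives
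\[
|S_2|\ge2^{z^{3^{2-k}}}\ge C(z+1)\ge C\log m,
\]
where $C$ is the constant from Proposition~\ref{prop:random}. Choose an admissible sequence of constant words. Every $e$ satisfying \eqref{eq:words} has an empty message, so its colour is $\psi(e_2)$. The family $\cF_2$ is thick on $S_2$, so it contains pairs of all colours under $\psi$. Again $S$ spans all $q$ colours.
\end{proof}

\subsection{The Limit of the Method}\label{sec:limit}
Let $f=\{v_1<\dots<v_\ell\}\subseteq2^X$. Following~\cite{DGHY}, we define the \emph{pattern} of $f$ to be the relative order, including ties, of the entries of the sequence
\[
\delta(v_1,v_2),\ \delta(v_2,v_3),\ \dots,\ \delta(v_{\ell-1},v_\ell).
\]
The sequence is empty if $\ell\le1$. By \eqref{eq:halves}, the set of its entries is $\partial f$. So $|\partial f|<|f|$ for nonempty $f$, and the pattern determines $|\partial f|$. The pattern also determines the shape of the tree of nodes of $f$, since each node splits at its largest entry.

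For $2\le u<k$, put $X_u=[m]$ and $X_{j+1}=2^{X_j}$. For a $k$-set $e\subseteq X_k$, put $e_k=e$ and $e_{j-1}=\partial e_j$ as before, so that $|e_j|\le j$. The \emph{type} of $e$ is the list of the patterns of $e_k,\dots,e_{u+1}$. A colouring of the $k$-subsets of $X_k$ is \emph{stepped up from uniformity $u$} if the colour of $e$ depends only on the type of $e$ and on the set $e_u$.

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Define $z$ by $T_{c+1}(z)=t$. Since
\[
T_{k-u+1}(m)=|X_k|\ge T_{k-c+1}(t)=T_{k+1}(z),
\]
we have $m\ge T_{u+1}(z)=T_u(2^z)$.

Each type $\tau$ determines the size $\ell_\tau\le u$ of $e_u$. By hypothesis, there is a colouring $\psi_\tau$ of the $\ell_\tau$-subsets of $[m]$ such that every $e$ of type $\tau$ has colour $\psi_\tau(e_u)$. Colour each $u$-subset of $[m]$ by recording, for every $\tau$, the value of $\psi_\tau$ on its first $\ell_\tau$ elements. The number of colours used is bounded in terms of $k$ and $q$. Since $z$ is large, \eqref{eq:ER} gives a monochromatic set of size $\lceil z\rceil+u$. Let $S_u$ consist of its first $\lceil z\rceil$ elements. Then each $\psi_\tau$ is constant on the $\ell_\tau$-subsets of $S_u$.

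For $u\le j<u+c$, let $S_{j+1}\subseteq X_{j+1}$ consist of all vectors supported on $S_j$. For $u+c\le j<k$, let $S_{j+1}$ consist of the unit vectors supported on $S_j$. Then $|S_k|=T_{c+1}(\lceil z\rceil)\ge t$. Also $\partial S_{j+1}\subseteq S_j$ for every $j$, so $e_u\subseteq S_u$ for every $k$-set $e\subseteq S_k$. The colour of such an $e$ thus depends only on its type.

It remains to count types. A set of unit vectors has a strictly increasing pattern, so the patterns of $e_k,\dots,e_{u+c+1}$ are the same for all $k$-sets $e\subseteq S_k$. A set of at most $j$ vectors has at most $j^j$ possible patterns. Hence the number of colours spanned by $S_k$ is at most
\[
\prod_{j=u+1}^{u+c}j^j\le(u+c)^{c(u+c)}.\qedhere
\]
\end{proof}

\section{Ramsey Numbers of Hedgehogs}\label{sec:hedgehogs}

\subsection{Many Colours}
We pass from cliques to hedgehogs by the argument of Conlon, Fox, and R\"odl~\cite{CFR}, which labels each edge with a colour that it does not contain.

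\begin{proof}[Proof of Corollary~\ref{cor:balanced}]
For the lower bound we may assume that $q=4^k$. Put $c=\lceil2\sqrt k\rceil+2$, and note that $k+1>c$ for $k\ge8$. By Theorem~\ref{thm:main}, there is a $q$-colouring $\chi$ of the $(k+1)$-sets on at least $T_{k+1-c}(t)$ vertices in which every $t$-set spans all colours. Since $\binom{2k+1}{k+1}<4^k$, we can give each $(2k+1)$-set a colour that $\chi$ does not use on any of its $(k+1)$-subsets. Consider a copy of $\hat H_t$ and a colour $i$. The body contains a $(k+1)$-set of colour $i$ under $\chi$, and the edge extending this set does not have colour $i$. So no copy is monochromatic.

For the upper bound, put $M=\binom t{k+1}$, and consider any $q$-colouring of the $(2k+1)$-sets on $r_{k+1}(t;q)+kqM$ vertices. Set aside $qM$ disjoint $k$-sets. Give each $(k+1)$-set $f$ of the remaining vertices a colour $i$ such that $f\cup g$ has colour $i$ for at least $M$ of the reserved sets $g$. Some $t$-set is monochromatic in this auxiliary colouring. We take it as the body and choose a different reserved set for each of its $M$ subsets of size $k+1$ greedily. The bound now follows from \eqref{eq:ER}.
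\end{proof}

\subsection{Two Colours}
The next lemma is a bound for the hypergraph Erd\H{o}s--Rogers problem. Bounds of this kind, with good control of the clique number, were proved by Dudek and Mubayi~\cite{DM}, Mubayi and Suk~\cite{MS1}, and Du, Hu, Liu, and Wang~\cite{DHLW}. We claim no novelty for the lemma. Since we only need the clique number to be bounded, Section~\ref{sec:trees} gives a short proof, which we include.

\begin{lemma}\label{lem:rogers}
For every $j\ge3$ there are $\eps>0$ and an integer $g>j$ such that the following holds for all sufficiently large $t$. There is a $j$-uniform hypergraph on at least $T_{j-1}(t^\eps)$ vertices that has no clique of order $g$, and in which every $t$ vertices contain a clique of order $j+1$.
\end{lemma}

\begin{proof}
For $j=3$, colour the pairs of a set of $n=\lceil2^{\sqrt t}\rceil$ vertices independently and uniformly with three colours, and take the rainbow triangles as edges. The pairs inside a clique are properly coloured, so there is no clique of order $5$. Greedily, every $t$-set contains $\Omega(t^2)$ sets of size $4$ that pairwise share at most one vertex. Each of them is a clique with probability $6/3^6$, independently of the others. Since $n^te^{-\Omega(t^2)}<1$, some colouring has the required properties.

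Suppose that the lemma holds for $j$, with constants $\eps$ and $g$. Let $G$ be the hypergraph that it provides with $x=\lfloor\sqrt{t/(4j)}\rfloor$ in place of $t$, and order its vertex set $X$ arbitrarily. Define a $(j+1)$-uniform hypergraph $G'$ on $2^X$ as follows. A comb $e$ with a constant word is an edge if and only if $\partial e$ is an edge of $G$. Every other $(j+1)$-set is an edge. As $x\ge t^{1/3}$, this hypergraph has at least $T_j(t^{\eps/3})$ vertices.

Suppose that $G'$ has a clique of order $4^g$. In the tree of this clique, some singleton is properly contained in at least $2g$ nodes. It is therefore the tip of a spine with $g$ teeth, all of the same side. By Claim~\ref{claim:comb}, the level set of this spine is a clique of order $g$ in $G$, a contradiction.

Now let $S\subseteq2^X$ have $t\ge j(2x)^2$ elements. If $S$ has a straight spine of length at least $x$, then its level set contains a clique $Z$ of order $j+1$ in $G$. Claim~\ref{claim:comb} gives a $(j+2)$-set $f\subseteq S$ with $\partial f=Z$. Every comb $e\subseteq f$ of size $j+1$ has $\partial e\subseteq Z$, so $f$ is a clique in $G'$.

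Otherwise, two applications of Lemma~\ref{lem:dichotomy}\ref{itm:split} give nodes $I$ and $J\subseteq I^1$ of $S$ whose halves all have at least $j$ elements. Let $f$ consist of two elements of $I^0$, $j-1$ elements of $J^0$, and one element of $J^1$. Consider a $(j+1)$-subset $e$ of $f$. If $e$ contains both chosen elements of $I^0$, then both halves of $e$ have at least two elements, so $e$ is not a comb. If $e$ omits one of them and is a comb, then its word begins with $01$. In either case $e$ is an edge, so $f$ is a clique of order $j+2$.
\end{proof}

Kostochka and R\"odl~\cite{KR} bounded $r_4(H^{(4)}_t;2)$ from below using graphs in which every large set contains both a triangle and an independent triple. Their argument works in any uniformity.

\begin{proof}[Proof of Theorem~\ref{thm:hedgehog}]
Let $G$ be the hypergraph from Lemma~\ref{lem:rogers} with $j=k-2$. It has at least $T_{k-3}(t^\eps)$ vertices. Colour a $k$-set red if it contains a clique of $G$ of order $k-1$, and blue otherwise. Any two $(k-1)$-subsets of a $k$-set share at least $k-2$ vertices, so no $k$-set contains both a clique and an independent set of order $k-1$. Thus every $k$-set containing an independent set of order $k-1$ is blue.

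Consider a copy of $H^{(k)}_t$. Its body contains a clique of order $k-1$, and the edge extending this clique is red. The body has no clique of order $g$ and $t$ is large, so by Ramsey's theorem it also contains an independent set of order $k-1$. The edge extending this set is blue.
\end{proof}

\section{Concluding remarks}

For $k$ large in terms of $q$, Theorems~\ref{thm:main} and~\ref{thm:limit} show that iterated stepping-up reaches tower height $k-(\log q)^{1/2+o(1)}$ and no more. We believe that other colourings do no better.

\begin{conjecture}\label{conj}
For $k$ sufficiently large in terms of $q$, the tower height of $r_k(t;q,q)$ is $k-(\log q)^{1/2+o(1)}$, where the $o(1)$ term tends to $0$ as $q\to\infty$.
\end{conjecture}

The authors of~\cite{CFHMSV} ask whether the height is at least $k-c$ for an absolute constant $c$. Conjecture~\ref{conj} would answer this negatively, but we could not lower the height in \eqref{eq:ER} even by one for arbitrary colourings.

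Two further questions remain open. Conlon, Fox, and R\"odl~\cite{CFR} ask whether $r_3(t;q,3)\ge2^{2^{\Omega(t)}}$ for some $q$. Dubroff, Gir\~ao, Hurley, and Yap~\cite{DGHY} ask whether a single uniformity $k$ allows any number of colours to be forced on $2^{2^{t^{\Omega(1)}}}$ vertices. In this direction, uniformity $4$ already beats the random bound for every $q$. Any $2^\ell$ vectors have a spine of length $\ell$. So if we colour each comb $e$ of size $4$ by the value of a random colouring of triples on $\partial e$, then Claim~\ref{claim:comb} and the first moment bound $r_3(\ell;q,q)\ge2^{\Omega(\ell^2)}$ give
\[
r_4(t;q,q)\ge2^{t^{\Omega(\log t)}}.
\]

Finally, Theorem~\ref{thm:hedgehog} leaves a gap of one in the tower height of $r_k(H^{(k)}_t;2)$. As remarked in~\cite{CFR} for $k=5$, raising the lower bound appears to require a doubly exponential lower bound for $r_3(t;2)$.

\end{document}
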